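\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Res}{Res}

\title[Diagonal Poisson structures via residues]{A short proof of the characterization of diagonal Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lima and Pereira showed that, from dimension four on, a generically symplectic Poisson structure with simple normal
crossing degeneracy divisor on a Fano manifold with cyclic Picard group is a diagonal structure on a projective space.
We deduce this from one computation of residues and the adjunction formula. The proof needs no induction on the
dimension and no classification of Fano manifolds.
\end{abstract}

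\maketitle

\tableofcontents

\section{Introduction}

\subsection{Poisson structures}
All manifolds in this note are complex and connected. Let $X$ be a manifold of dimension $2n$ and let $\Pi$ be a Poisson
structure on it, that is, a holomorphic bivector field with $[\Pi,\Pi]=0$. One calls $\Pi$ generically symplectic if
$\Pi^n$ is not identically zero. The zeros of $\Pi^n$ then form an anti-canonical divisor $\D(\Pi)$, the degeneracy
divisor. Away from it, $\Pi$ is the inverse of a $2$-form $\omega$, and the equation $[\Pi,\Pi]=0$ becomes $d\omega=0$.

A divisor has simple normal crossings if it is reduced and its irreducible components are smooth and meet transversely.
This is the meaning that ``normal crossing'' has in the abstract and in the proofs of \cite{LimaPereira}.

\subsection{Diagonal Poisson structures}
A Poisson structure on a projective space is {\bf diagonal} if, for some choice of affine coordinates and of constants
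$\lambda_{ij}\in\mathbb C$, it reads
\[
\Pi=\sum_{i<j}\lambda_{ij}\,x_i\frac{\partial}{\partial x_i}\wedge x_j\frac{\partial}{\partial x_j}\,.
\]
Our aim is a short proof of the main result of Lima and Pereira \cite[Theorem 1]{LimaPereira}.

\begin{THM}\label{T:main}
Let $\Pi$ be a generically symplectic Poisson structure on a Fano manifold $X$ with $\dim X=2n\ge 4$ and
$\Pic X=\mathbb Z$. If $\D(\Pi)$ has simple normal crossings, then $X\simeq\mathbb P^{2n}$ and $\Pi$ is diagonal.
\end{THM}

The idea is to determine $\omega$ before knowing what $X$ is. If $\D(\Pi)$ has $k+1$ components, their equations provide
$k$ logarithmic $1$-forms $\alpha_1,\ldots,\alpha_k$. A comparison of residues gives
$\omega=\sum c_{ij}\,\alpha_i\wedge\alpha_j$ with constant $c_{ij}$. Since $\omega^n\neq0$, we get $k\ge 2n$, and this
many components force $X=\mathbb P^{2n}$. The same formula for $\omega$ then says that $\Pi$ is diagonal.

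\subsection{Earlier work}
The proof in \cite{LimaPereira} starts from rank estimates of Polishchuk \cite{Polishchuk} and descends by induction to
dimension four. There it appeals to the classification of foliations with trivial canonical bundle on Fano $3$-folds
\cite{LPT}, to the list of four-dimensional Lie algebras, and to a linearization theorem.
Pym \cite[Section 5.3]{Pym} found a simpler proof. He bounds the number of components of $\D(\Pi)$ from below by
induction, and concludes using the classification of Fano manifolds of large index and a constraint on Chern classes.
Here the sharp bound on the number of components is obtained at once, so no cases are left to exclude.

The individual ingredients have precedents. The residue theorem is applied on the components of $\D(\Pi)$ already in
\cite[Section 3]{LimaPereira}, and we take the use of biresidues from \cite{Pym}. Lemma \ref{L:log} is standard, see
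\cite{Goto,Pym}. For $X$ a projective space, Proposition \ref{P:forms} belongs to the description of logarithmic forms
given by Cerveau and Lins Neto \cite{CerveauLinsNeto} and by Gargiulo Acea \cite[Section 2.1]{Gargiulo}. The latter
uses the weight filtration, and remarks that his argument extends to other varieties without holomorphic forms.
Proposition \ref{P:space} also follows from the theorem of Kobayashi and Ochiai \cite{KobayashiOchiai}.
The contribution of this note is to observe that such a description of logarithmic $2$-forms, applied on the unknown
manifold $X$, settles Theorem \ref{T:main}. We prove all three statements directly, from the textbook facts recalled in
Section \ref{S:log}.

\section{Logarithmic forms}\label{S:log}

This section fixes the notation for residues and lists the classical theorems that we use.

\subsection{Residues}
Let $D=\sum D_i$ be a simple normal crossing divisor on a manifold $X$. Where $D=\{x_1\cdots x_r=0\}$ in local coordinates
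$x_1,\ldots,x_m$, the sheaf $\Omega^1_X(\log D)$ is free with basis
$\frac{dx_1}{x_1},\ldots,\frac{dx_r}{x_r},dx_{r+1},\ldots,dx_m$. A logarithmic $p$-form is a section $\eta$ of its $p$-th
exterior power $\Omega^p_X(\log D)$. If $D_i=\{x_i=0\}$, write $\eta=\frac{dx_i}{x_i}\wedge\beta+\gamma$ with $\beta$ and
$\gamma$ not involving $\frac{dx_i}{x_i}$. The residue $\Res_i\eta=\beta_{|D_i}$ is a well-defined logarithmic
$(p-1)$-form on $D_i$, with poles along the divisors $D_i\cap D_j$, $j\ne i$. It is zero exactly when $\eta$ is a section
of $\Omega^p_X(\log(D-D_i))$; see \cite[\S 2]{EsnaultViehweg}.

For $p=2$ and $i\neq j$, the biresidue $\Res_{ij}\eta$ is the residue of $\Res_i\eta$ along $D_i\cap D_j$. It is a
holomorphic function on $D_i\cap D_j$, namely the restriction of the coefficient of
$\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j}$ in $\eta$. Thus $\Res_{ji}=-\Res_{ij}$, and for logarithmic $1$-forms
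$\alpha,\alpha'$ we have
\begin{equation}\label{E:wedge}
\Res_{ij}(\alpha\wedge\alpha')=\Res_i\alpha\cdot\Res_j\alpha'-\Res_j\alpha\cdot\Res_i\alpha'\,.
\end{equation}

\subsection{Three classical facts}
Let $M$ be a projective manifold.
\begin{itemize}
\item[(K)] If $M$ is Fano, then $H^0(M,\Omega^p_M)=0$ for $p>0$. This is Kodaira vanishing
\cite[Section 4.2]{Lazarsfeld} combined with Hodge symmetry.
\item[(L)] If $Y\subset M$ is a smooth ample divisor, then restriction $H^q(M,\mathbb C)\to H^q(Y,\mathbb C)$ is bijective
for $q<\dim Y$. This is the Lefschetz theorem \cite[Section 3.1]{Lazarsfeld}. In particular $Y$ is connected if
$\dim M\ge2$, and $h^0(Y,\Omega^1_Y)=h^0(M,\Omega^1_M)$ if $\dim M\ge3$.
\item[(R)] If a logarithmic $1$-form on $M$ has residues $\lambda_j\in\mathbb C$ along the irreducible components $E_j$ of
its polar divisor, then $\sum\lambda_j[E_j]=0$ in $H^2(M,\mathbb C)$. This is the residue theorem. In particular, a
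logarithmic $1$-form with no poles outside one irreducible hypersurface is holomorphic.
\end{itemize}

\subsection{The inverse of a Poisson structure}
The condition $[\Pi,\Pi]=0$ is used only in the next lemma.

\begin{lemma}\label{L:log}
If $\Pi$ is a generically symplectic Poisson structure on a manifold $X$ and $D=\D(\Pi)$ has simple normal crossings, then
$\omega=\Pi^{-1}$ lies in $H^0(X,\Omega^2_X(\log D))$.
\end{lemma}
\begin{proof}
Near a smooth point of $D$, take coordinates with $D=\{x_1=0\}$ and write $\omega=\sum_{i<j}a_{ij}\,dx_i\wedge dx_j$.
As $D$ is reduced, the Pfaffian of the matrix of $\Pi$ is $x_1$ times a unit. The entries of the inverse of a
skew-symmetric matrix are polynomials in its entries divided by its Pfaffian, so $x_1\omega$ is holomorphic. Since $\omega$
is closed, $dx_1\wedge\omega=d(x_1\omega)$ is holomorphic too. Hence the functions $x_1a_{1j}$, and $a_{ij}$ for $i>1$, are
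holomorphic. This shows that $\omega$ is a section of the locally free sheaf $\Omega^2_X(\log D)$ away from the singular set
of $D$. That set has codimension at least two in $X$, and the section extends across it by Hartogs' theorem.
\end{proof}

\section{The degeneracy divisor}\label{S:proof}

In this section we prove Theorem \ref{T:main}. Let $X$ be a Fano manifold of dimension $m\ge3$, let $H$ be an ample
line bundle on $X$, and let $D=D_0+\cdots+D_k$ be a simple normal crossing divisor whose irreducible components satisfy
\begin{equation}\label{E:degrees}
\mathcal O_X(D_i)\simeq H^{\otimes d_i}\quad\text{for some integers } d_i\ge1\,.
\end{equation}
When $\Pic X=\mathbb Z$ this is automatic, with $H$ the ample generator. Let $s_i\in H^0(X,H^{\otimes d_i})$ be an equation
for $D_i$.

\subsection{Logarithmic $2$-forms}
For $1\le i\le k$ the quotient $s_i^{d_0}/s_0^{d_i}$ is a rational function on $X$. The logarithmic $1$-form
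\[
\alpha_i=\frac1{d_0}\,d\log\frac{s_i^{d_0}}{s_0^{d_i}}
\]
has residue $1$ along $D_i$, and its only other pole is $D_0$.

\begin{prop}\label{P:forms}
Every $\omega\in H^0(X,\Omega^2_X(\log D))$ can be written as
\[
\omega=\sum_{1\le i<j\le k}c_{ij}\,\alpha_i\wedge\alpha_j\,,\qquad c_{ij}\in\mathbb C\,.
\]
\end{prop}
\begin{proof}
By (K) and (L), no $D_i$ carries a non-zero holomorphic $1$-form. For $i\neq j$, the intersection $D_i\cap D_j$ is a smooth
ample divisor on $D_i$, so it is irreducible by (L). The biresidues $c_{ij}=\Res_{ij}\omega$ are therefore constants. Set
\[
\eta=\omega-\sum_{1\le i<j\le k}c_{ij}\,\alpha_i\wedge\alpha_j\,.
\]
Formula \eqref{E:wedge} gives $\Res_{ij}\eta=0$ for all distinct $i,j\ge1$.

Fix $i\ge1$. The logarithmic $1$-form $\Res_i\eta$ on $D_i$ has no poles outside the irreducible hypersurface
$D_i\cap D_0$. By (R) it is holomorphic, hence zero. It follows that $\eta$ has poles at most along $D_0$. Then
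$\Res_0\eta$ is a holomorphic $1$-form on $D_0$, hence zero as well. So $\eta$ is a holomorphic $2$-form on $X$, and
$\eta=0$ by (K).
\end{proof}

\subsection{Anti-canonical divisors with many components}

\begin{prop}\label{P:space}
If $D$ is anti-canonical and $k\ge m$, then $k=m$, every $d_i$ equals $1$, and $(s_0:\cdots:s_m)$ is an isomorphism from
$X$ to $\mathbb P^m$.
\end{prop}
\begin{proof}
The intersection $C=D_1\cap\cdots\cap D_{m-1}$ is a smooth curve, connected by repeated use of (L). By adjunction,
\begin{equation}\label{E:curve}
2\ \ge\ 2-2g(C)\ =\ (D_0+D_m+\cdots+D_k)\cdot C\,.
\end{equation}
The right-hand side is the product of positive integers $(d_0+d_m+\cdots+d_k)\,d_1\cdots d_{m-1}\,H^m$, where $H^m$ is
the top self-intersection number of $H$. The first factor has at least two terms. Hence $k=m$, all $d_i=1$, and $H^m=1$.

At most $m$ components of $D$ pass through any point, so the sections $s_0,\ldots,s_m$ of $H$ have no common zero. The
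morphism $X\to\mathbb P^m$ that they define is finite because $H$ is ample, and it has degree $H^m=1$. A finite birational
morphism onto a normal variety is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:end}
Take $m=2n$ and $D=\D(\Pi)$. This divisor is anti-canonical, and so it is not zero. By Lemma \ref{L:log} and Proposition
\ref{P:forms},
\[
\omega=\Pi^{-1}=\sum_{1\le i<j\le k}c_{ij}\,\alpha_i\wedge\alpha_j\,.
\]
The form $\omega^n$ is non-zero, and it is a linear combination of wedge products of $2n$ distinct forms among
$\alpha_1,\ldots,\alpha_k$. Therefore $k\ge2n$. By Proposition \ref{P:space}, $k=2n$, all $d_i=1$, and $X=\mathbb P^{2n}$
with homogeneous coordinates $s_0,\ldots,s_{2n}$. In the affine coordinates $x_i=s_i/s_0$ we have
$\alpha_i=\frac{dx_i}{x_i}$. The matrix of $\omega$ in this frame is constant, so the matrix of $\Pi$ in the dual frame
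$x_i\frac{\partial}{\partial x_i}$ is constant too. That is, $\Pi$ is diagonal. \qed

\section{Degeneracy divisors with ample components}

This section is a complement and plays no role in the proof of Theorem \ref{T:main}. It shows that the same argument
dispenses with the hypothesis on the Picard group once the components of $\D(\Pi)$ are ample. The case in which their
classes are linearly independent is also ruled out by a vanishing theorem of Guenancia \cite[Theorem B]{Guenancia}.

\begin{thm}
Let $\Pi$ be a generically symplectic Poisson structure on a Fano manifold $X$ of dimension $2n\ge4$. If $\D(\Pi)$ has simple
normal crossings and its irreducible components $D_0,\ldots,D_k$ are ample, then $X\simeq\mathbb P^{2n}$ and $\Pi$ is
diagonal.
\end{thm}
\begin{proof}
Subsection \ref{S:end} uses $\Pic X=\mathbb Z$ only through \eqref{E:degrees}, so it is enough to establish that condition.
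A numerically trivial line bundle $L$ on $X$ is trivial, because $h^0(L)=\chi(L)=\chi(\mathcal O_X)=1$ by Kodaira vanishing
and Riemann--Roch. Thus $\Pic X$ embeds in $H^2(X,\mathbb Q)$ as a finitely generated subgroup. Order the components so that
$[D_0],\ldots,[D_r]$ is a basis of the span of all the $[D_i]$. We must show that $r=0$.

For $i>r$, a positive multiple of $D_i$ is linearly equivalent to an integral combination of $D_0,\ldots,D_r$. This yields a
logarithmic $1$-form $\alpha_i$ with residue $1$ along $D_i$ and all other poles among $D_0,\ldots,D_r$. As before, the
intersections $D_i\cap D_j$ are irreducible and the biresidues $c_{ij}$ of $\omega=\Pi^{-1}$ are constant. Set
$\eta=\omega-\sum_{r<i<j}c_{ij}\,\alpha_i\wedge\alpha_j$, so that $\Res_{ij}\eta=0$ for distinct $i,j>r$.

On any $D_i$, the classes of the hypersurfaces $D_i\cap D_l$ with $l\le r$, $l\ne i$, are linearly independent by (L).
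A logarithmic $1$-form on $D_i$ with no other poles is then holomorphic by (R), hence zero. Applying this first for $i>r$
and then for $i\le r$, we get $\Res_i\eta=0$ for all $i$. So $\eta=0$ by (K), and $\omega^n\ne0$ gives $k-r\ge2n$.
On the other hand, \eqref{E:curve} still holds with $m=2n$, and each of the $k-2n+2$ terms on its right-hand side is a
positive integer. Hence $k\le2n$, and $r=0$.
\end{proof}

\end{document}
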